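\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ana}{\mathrm{ana}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\To}{\Rightarrow}
\newcommand{\into}{\hookrightarrow}

\title{Anafunctors and localisation: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roberts showed that, over a subcanonical site, anafunctors compute the
bicategorical localisation of a 2-category of internal categories or groupoids
at the weak equivalences. The existing proofs rest on Pronk's construction of
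bicategories of fractions and on her comparison theorem. We give a short proof,
under the original hypotheses, that uses neither and checks the universal
property directly. The bicategory of anafunctors is constructed along the way.
\end{abstract}

\section{Introduction}

A fully faithful and essentially surjective functor has a pseudoinverse, but to
write one down we must choose preimages. For categories internal to a site
$(S,J)$ such choices can usually be made only after passing to a cover. The
functors which are invertible in this local sense are called
\emph{$J$-equivalences}, and one would like to make them into genuine
equivalences in a universal way.

The \emph{anafunctors} of Makkai \cite{Makkai} and Bartels \cite{Bartels} are
functors defined on a cover of their source. If $C\into\Cat(S)$ is a 2-category
of internal categories in which such covers can be formed, anafunctors are the
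1-arrows of a bicategory $C_\ana(J)$. The main theorem of \cite{Roberts12} says
that this bicategory solves the problem.

\begin{theorem}[Roberts]\label{intro}
Suppose that $J$ is a subcanonical singleton pretopology on $S$, and that the
full sub-2-category $C\into\Cat(S)$ admits base change along covers. Then the
inclusion $C\into C_\ana(J)$ is a localisation at the class $W_J$ of
$J$-equivalences.
\end{theorem}

The original proof shows that $W_J$ admits a calculus of fractions, takes the
bicategory of fractions constructed by Pronk \cite{Pronk}, and compares it with
$C_\ana(J)$ by a further theorem of hers. Most of the work lies in the results
quoted. But $C_\ana(J)$ is already at hand, and there is no need to build a
second bicategory in order to recognise it.

Our proof uses one observation: any finite list of anafunctors out of $X$ become
functors, up to isomorphism, after composition with a sufficiently small
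functor $u$ into $X$. A weak 2-functor or transformation on $C$ therefore
already has a value on each composite $au$ of an anafunctor $a$ with a small
$u$. Among the small $u$ there is always a $J$-equivalence, which can be
cancelled, and this determines the value on $a$. The axioms follow from those
on $C$ by the same cancellation. The only results we quote are textbook facts
about biequivalences, listed in section~\ref{localising}.

Section~\ref{context} describes earlier proofs and our debts to them.
Sections~\ref{sites} and~\ref{anafunctors} set up internal categories and
construct $C_\ana(J)$. Section~\ref{localising} is the heart of the article, and
proves a criterion for a weak 2-functor to be a localisation. In
section~\ref{main} we deduce theorem~\ref{intro}, and for completeness prove its
two companions from \cite{Roberts12}, on local smallness and on the calculus of
fractions. Section~\ref{examples} has examples.

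\section{The proof in context}\label{context}

Weak equivalences of internal categories go back to Bunge and Par\'e
\cite{BungePare}. Pronk \cite{Pronk} extended the calculus of fractions of
Gabriel and Zisman \cite{GZ} to bicategories. In her construction the 2-arrows
are equivalence classes of diagrams, and one must show that their composites are
well defined and coherent before turning to the universal property. These steps
were revisited by Tommasini \cite{Tom16} and by Pronk and Scull \cite{PS}.
Pronk's comparison theorem \cite[Proposition 24]{Pronk} then gives sufficient
conditions for another bicategory to be equivalent to hers, and necessary and
sufficient conditions are in \cite{Tom14}.

Several simplifications are known when the arrows to be inverted are fully
faithful. Abbad and Vitale \cite{AV} simplify the localisation when there are
enough projectives. Roberts \cite{Roberts16} checks the calculus of fractions in
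a purely 2-categorical setting, and Pronk and Scull find canonical
representatives for 2-arrows. The work closest to ours is \cite{Roberts21},
where anafunctors are constructed in full detail in an abstract 2-category. The
universal property is there still deduced from Pronk's comparison theorem, with
the comment that a direct proof should be possible. We have not found one in the
literature.

The hypotheses of our criterion, theorem~\ref{criterion}, are essentially those
of Pronk's comparison theorem, without the calculus of fractions. Their
verification for anafunctors, lemma~\ref{facts}, follows \cite{Roberts12}. What
we contribute is the proof of the criterion, together with a short construction
of $C_\ana(J)$. Unlike Pronk's theory, the criterion does not produce a
localisation when no candidate is given.

The proof adapts some old ideas. Our classes of small arrows imitate the ideals
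of denominators in the theory of rings of quotients \cite{Utumi}. Passing to
germs is the idea behind the filtered colimit formula for fractions in
\cite{GZ}, whose bicategorical form is in \cite{BPS}. Finally, we obtain the
extension of a weak 2-functor from the span formed by all its possible values.
This is Makkai's idea of an anafunctor, one dimension higher.

\section{Sites and internal categories}\label{sites}

\begin{definition}
A \emph{singleton pretopology} $J$ on a category $S$ is a class of arrows,
called \emph{covers}, which contains the isomorphisms and is closed under
composition, and such that all pullbacks of covers exist and are covers. It is
\emph{subcanonical} if each cover is the coequaliser of its kernel pair.
\end{definition}

As in \cite{Roberts12}, pullbacks of covers are specified, with
$U\times_AA=U=A\times_AU$. No other limits are assumed to exist in $S$.

An internal category $X=(X_1\rightrightarrows X_0)$ gives an ordinary category
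$X(T)$ for each $T\in S$, whose objects and arrows are the maps $T\to X_0$ and
$T\to X_1$. We refer to these simply as objects and arrows of $X$. All our
formulas are understood to be natural in $T$, so by the Yoneda lemma they define
maps in $S$. A functor $w\colon X\to Y$ is \emph{fully faithful} if every
$X(T)\to Y(T)$ is. In that case each natural transformation $wf\To wg$ is
$w\beta$ for a unique $\beta\colon f\To g$, and $\beta$ is invertible if
$w\beta$ is.

\begin{definition}
A full sub-2-category $C\into\Cat(S)$ \emph{admits base change} along covers if,
for each $X\in C$ and each cover $U\to X_0$, there is a fully faithful functor
$j_U\colon X[U]\to X$ in $C$ whose object component is that cover. We specify
these, with $X[X_0]=X$.
\end{definition}

We fix such a $C$, and from now on internal categories are objects of $C$. Write
$|u|$ for the image in $X$ of an object $u$ of $X[U]$. An arrow $u\to u'$ of
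$X[U]$ is then the same as an arrow $|u|\to|u'|$ of $X$. Given a functor
$f\colon Z\to X$, put $V=Z_0\times_{X_0}U$. There is a commuting square
\begin{equation}\label{square}
  j_U\,q=f\,j_V,
\end{equation}
where $q\colon Z[V]\to X[U]$ is the projection on objects and is $f$ on arrows.

\begin{definition}
A functor $w\colon X\to Y$ is a \emph{$J$-equivalence} if it is fully faithful
and there are a cover $U\to Y_0$ and a functor $s\colon Y[U]\to X$ with
$ws\cong j_U$. These form a class $W_J$, which contains every $j_U$.
\end{definition}

\begin{remark}\label{descent}
If $J$ is subcanonical we may argue as though objects lift along covers. Given
$x\colon T\to X_0$ and a cover $U\to X_0$, a lift exists after restriction along
the cover $T'=T\times_{X_0}U\to T$. This cover is an epimorphism, so equations
can be checked on $T'$. A formula for an arrow of $Y$ that involves a lift of
$x$ gives a map $T'\to Y_1$. If the value does not depend on the lift, this map
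coequalises $T'\times_TT'\rightrightarrows T'$ and so descends uniquely to $T$.
\end{remark}

\section{Anafunctors}\label{anafunctors}

In this section $J$ is subcanonical, and we use remark~\ref{descent} freely.

\begin{definition}[\cite{Makkai,Bartels}]
An \emph{anafunctor} $(U,f)$ from $X$ to $Y$ is a cover $U\to X_0$ with a
functor $f\colon X[U]\to Y$. For $\gamma\colon|u_1|\to|u_2|$ we write
$f_{u_1,u_2}(\gamma)\colon fu_1\to fu_2$ for its value.

A \emph{transformation} $\alpha\colon(U,f)\To(U',f')$ is a natural
transformation between the two induced functors $X[U\times_{X_0}U']\to Y$. It
has components $\alpha_{u,u'}\colon fu\to f'u'$, for $|u|=|u'|$.

The \emph{composite} of $(U,f)$ with an anafunctor $(V,g)$ from $Y$ to $Z$ has
cover $U\times_{Y_0}V$. Its functor sends $(u,v)$ to $gv$, and an arrow
$\gamma\colon(u_1,v_1)\to(u_2,v_2)$ to $g_{v_1,v_2}(f_{u_1,u_2}(\gamma))$.
\end{definition}

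Transformations are easiest to compose if, like functors, they act on arrows.

\begin{lemma}
Transformations $(U,f)\To(U',f')$ correspond bijectively, by
$\alpha_{u,u'}=\alpha_{u,u'}(1)$, to operations which send each
$\gamma\colon|u|\to|u'|$ to an arrow $\alpha_{u,u'}(\gamma)\colon fu\to f'u'$
and satisfy
\begin{equation}\label{equivariance}
  \alpha(\gamma_2\,\gamma\,\gamma_1)=f'(\gamma_2)\,\alpha(\gamma)\,f(\gamma_1)
\end{equation}
for every choice of subscripts that makes sense.
\end{lemma}

\begin{proof}
Lift $|u|$ to $u_0'\in U'$ and $|u'|$ to $u_1\in U$. An operation satisfying
\eqref{equivariance} has
\[
  \alpha_{u,u'}(\gamma)=f'_{u_0',u'}(\gamma)\,\alpha_{u,u_0'}
  =\alpha_{u_1,u'}\,f_{u,u_1}(\gamma).
\]
So it is determined by its components, and the second equality says that they
are natural. Conversely, for a transformation the last two expressions agree.
Each omits the lift used by the other, so their value depends on neither lift
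and defines $\alpha_{u,u'}(\gamma)$. The first expression gives
\eqref{equivariance} for $\gamma_2$, and the second gives it for $\gamma_1$.
\end{proof}

\begin{proposition}\label{bicategory}
The objects of $C$, anafunctors and transformations form a bicategory
$C_\ana(J)$. Sending $f\colon X\to Y$ to $(X_0,f)$ defines a strict 2-functor
$\iota\colon C\to C_\ana(J)$, which is the identity on objects and fully
faithful on hom-categories.
\end{proposition}

\begin{proof}
Define identities, vertical composites and horizontal composites by
\begin{equation}\label{composites}
  1_{(U,f)}(\gamma)=f(\gamma),\qquad
  (\alpha'\cdot\alpha)(\gamma'\gamma)=\alpha'(\gamma')\,\alpha(\gamma),\qquad
  (\beta*\alpha)(\gamma)=\beta(\alpha(\gamma)).
\end{equation}
In the second formula an arrow $|u|\to|u''|$ has been factored through some
$|u'|$. If $u_0'\in U'$ lifts $|u|$, then such a factorisation exists, and by
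\eqref{equivariance} the right side always equals
$\alpha'_{u_0',u''}(\gamma'\gamma)\,\alpha_{u,u_0'}$. So it does not depend on
the factorisation. In the third formula the subscripts $(u,v),(u',v')$ on the
left give $\beta_{v,v'}$ and $\alpha_{u,u'}$ on the right. All three operations
satisfy \eqref{equivariance}.

The unit laws for vertical composition are instances of \eqref{equivariance}.
Both bracketings of a triple vertical composite send $\gamma''\gamma'\gamma$ to
$\alpha''(\gamma'')\alpha'(\gamma')\alpha(\gamma)$. Horizontal composition
preserves identities, and both sides of the interchange law send $\gamma'\gamma$
to $\beta'(\alpha'(\gamma'))\,\beta(\alpha(\gamma))$.

The anafunctors $(X_0,\id)$ are strict units. The two composites of three
anafunctors both act by $\gamma\mapsto h(g(f(\gamma)))$, and differ only in the
bracketing of their subscripts. Take this same operation as the associator. By
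\eqref{equivariance}, vertical composition with it merely rebrackets subscripts.
It is therefore invertible, and it is natural because substitution of operations
is associative. Both sides of the pentagon axiom are the operation
$\gamma\mapsto k(h(g(f(\gamma))))$, and both sides of the triangle axiom are
$\gamma\mapsto g(f(\gamma))$.

When all covers are identities, transformations are just natural
transformations, and \eqref{composites} at identity arrows gives their usual
identities and composites. This proves the claim about $\iota$.
\end{proof}

A transformation with invertible components is invertible. Indeed, the inverse
components form a transformation in the other direction, and the two composites
have identity components at each $(u,u)$, so are identities by
\eqref{equivariance}. In particular, for a functor $h\colon X\to Y$,
\begin{equation}\label{isomorphic}
  f\cong h\,j_U\quad\text{implies}\quad(U,f)\cong\iota h.
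\end{equation}

\begin{lemma}\label{facts}
Every anafunctor satisfies $(U,f)\circ\iota j_U\cong\iota f$, and $\iota$ sends
$J$-equivalences to equivalences.
\end{lemma}

\begin{proof}
The composite $(U,f)\circ\iota j_U$ is $(V,fq)$, where $j_Uq=j_Uj_V$ is an
instance of \eqref{square}. As $j_U$ is fully faithful we have $q\cong j_V$, so
$(V,fq)\cong\iota f$ by \eqref{isomorphic}.

Now let $w$ be fully faithful with $ws\cong j_U$. Then
$\iota w\circ(U,s)=(U,ws)$ is isomorphic to the identity by \eqref{isomorphic}.
The other composite $(U,s)\circ\iota w$ is $(V,sq)$, where this time
$j_Uq=wj_V$. Since $wsq\cong j_Uq=wj_V$ we have $sq\cong j_V$, and
\eqref{isomorphic} applies again.
\end{proof}

\section{Localising bicategories}\label{localising}

Write $\Hom(A,D)$ for the bicategory of weak 2-functors, pseudonatural
transformations and modifications. Given a class $W$ of 1-arrows of $A$, let
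$\Hom_W(A,D)$ be the full sub-bicategory on the \emph{$W$-inverting} weak
2-functors, those which send $W$ to equivalences.

\begin{definition}[\cite{Pronk}]
A $W$-inverting weak 2-functor $P\colon A\to B$ is a \emph{localisation} at $W$
if $P^*\colon\Hom(B,D)\to\Hom_W(A,D)$ is a biequivalence for every bicategory
$D$.
\end{definition}

We use three standard facts, for which see \cite{JY}, especially Theorems 7.4.1
and 8.4.1. Every bicategory is biequivalent to a 2-category, which can be taken
to have the same objects. A weak 2-functor is a biequivalence if it is
surjective on objects up to equivalence and is an equivalence on hom-categories.
Biequivalences in either variable induce biequivalences on $\Hom$.

The second fact uses the axiom of choice in the metatheory, as does Pronk's
proof (see the introduction of \cite{Tom14}); no choice principle is assumed for
$S$. To form $\Hom$ of large bicategories one passes to a larger universe, and
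our auxiliary constructions take place there too.

\begin{theorem}\label{criterion}
A $W$-inverting weak 2-functor $P\colon A\to B$ is a localisation at $W$
provided that
\begin{enumerate}
\item[\rm L1.] $P$ is bijective on objects and fully faithful on hom-categories;
\item[\rm L2.] for each 1-arrow $a$ of $B$ there are $w\in W$ and a 1-arrow $f$
of $A$ with $a\circ Pw\cong Pf$.
\end{enumerate}
\end{theorem}

The proof takes up the rest of this section. We may assume that $B$ and $D$ are
2-categories. Let $K\subset B$ consist of all objects, the 1-arrows isomorphic
to some $Pf$, and all 2-arrows between these. By L1, $P\colon A\to K$ is a
biequivalence, so we may replace $P$ by the inclusion $K\into B$. We may also
add identities to $W$ and close it under composition, since this does not change
$\Hom_W$. The hypotheses now read:
\begin{quote}
the elements of $W\subset K$ are equivalences in $B$, and for each 1-arrow $a$
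of $B$ there is $w\in W$ with $aw\in K$.
\end{quote}

Juxtaposition denotes composition of 1-arrows and whiskering, and a dot denotes
vertical composition. The composition constraints of a weak 2-functor $F$ are
written $c_{g,f}\colon Fg\,Ff\To F(gf)$. We often use that if $x$ is an
equivalence in $D$, then $d\mapsto dx$ is an equivalence of hom-categories.

For a finite set $\Lambda$ of 1-arrows of $B$ with source $X$, put
\[
  R_\Lambda=\{\,u\colon T\to X\text{ in }K\mid au\in K\text{ for all }a\in\Lambda\,\}.
\]
This class is closed under isomorphism and under precomposition with 1-arrows of
$K$.

\begin{definition}
A statement about 1-arrows $u$ with target $X$ holds \emph{for small $u$} if it
holds on some $R_\Lambda$.
\end{definition}

\begin{lemma}\label{small}\leavevmode
\begin{enumerate}
\item[\rm (a)] Finitely many statements that hold for small $u$ do so
simultaneously. If a statement holds for small $v$ with target $Y$, and
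$a\colon X\to Y$ is in $B$, then it holds at $v=au$ for small $u$.
\item[\rm (b)] Every $R_\Lambda$ contains an element of $W$.
\item[\rm (c)] Let $w\in W$ have target $X$. Then every small $u$ is isomorphic
to $wk$ for some $k\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the union of the sets $\Lambda$, and respectively replace
$\Lambda$ by $\{a\}\cup\Lambda a$. For (b), use induction, starting from the
identity. If $w\in W\cap R_\Lambda$ and $w'\in W$ is such that $aww'\in K$, then
$ww'$ lies in $R_{\Lambda\cup\{a\}}$. For (c), let $\bar w$ be a pseudoinverse
of $w$ in $B$, and take $\Lambda=\{\bar w\}$ and $k=\bar wu$.
\end{proof}

We first extend weak 2-functors. Fix a $W$-inverting $F\colon K\to D$. Let
$a,a'$ be 1-arrows of $B$ with source $X$, and let $d,d'$ be 1-arrows of $D$.
Call a family of 2-arrows
\[
  \xi_u\colon d\,F(au)\To d'F(a'u),
\]
defined for small $u$, \emph{coherent} if on some $R_\Lambda$ it is natural with
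respect to 2-arrows $u\To u'$ and satisfies
\[
  \xi_{uk}\cdot d\,c_{au,k}=d'c_{a'u,k}\cdot\xi_u\,Fk\qquad\text{for all }k\in K.
\]
We identify families that agree for small $u$. Coherence is preserved by
vertical composition, inversion, whiskering by a 1-arrow of $D$, and
substitution $u\mapsto bu$ for $b$ in $B$. The families
\begin{equation}\label{basic}
  \delta\,Fu,\qquad F(\alpha u),\qquad c_{f,u}
\end{equation}
are coherent, for $\delta$ a 2-arrow of $D$, $\alpha$ a 2-arrow of $B$ and
$f\in K$. This follows from the interchange law and from the naturality and
associativity of $c$.

\begin{lemma}\label{cancel}
Every coherent family $\xi_u\colon d\,Fu\To d'Fu$ is $\delta\,Fu$ for a unique
$\delta\colon d\To d'$.
\end{lemma}

\begin{proof}
By lemma~\ref{small}(b) there is $w\in W$ in a class $R_\Lambda$ on which $\xi$
is coherent. As $Fw$ is an equivalence, $\xi_w=\delta\,Fw$ for a unique
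$\delta$. Coherence gives $\xi_u=\delta\,Fu$, first for $u=wk$ and then for
$u\cong wk$. By lemma~\ref{small}(c) this includes all small $u$. Two such
$\delta$ agree after whiskering with $Fw'$ for some $w'\in W$, again by
lemma~\ref{small}(b), so they are equal.
\end{proof}

\begin{proposition}\label{functors}
There is a weak 2-functor $B\to D$ whose restriction to $K$ is equivalent to
$F$.
\end{proposition}

\begin{proof}
We define a 2-category $E$ with the same objects as $B$. A 1-arrow $X\to Y$ is a
triple $(a,d,\theta)$, with $a\colon X\to Y$ in $B$, $d\colon FX\to FY$ in $D$,
and $\theta_u\colon d\,Fu\To F(au)$ an invertible coherent family. Composition
is given by
\[
  (b,e,\eta)(a,d,\theta)=(ba,\;ed,\;\eta_{au}\cdot e\theta_u),
\]
which is strictly associative and has units $(1,1,1)$. A 2-arrow
$(a,d,\theta)\To(a',d',\theta')$ is a pair $\alpha\colon a\To a'$,
$\delta\colon d\To d'$ such that
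\begin{equation}\label{graph}
  \theta'_u\cdot\delta\,Fu=F(\alpha u)\cdot\theta_u\qquad\text{for small }u.
\end{equation}
Pairs are composed componentwise. Condition \eqref{graph} clearly passes to
identities, inverses and vertical composites. It passes to the horizontal
composite with $(\beta,\varepsilon)\colon(b,e,\eta)\To(b',e',\eta')$ because
\begin{align*}
  \eta'_{a'u}\cdot e'\theta'_u\cdot(\varepsilon*\delta)Fu
  &=\eta'_{a'u}\cdot\varepsilon F(a'u)\cdot eF(\alpha u)\cdot e\theta_u
    &&\text{by \eqref{graph} for $(\alpha,\delta)$}\\
  &=F(\beta a'u)\cdot\eta_{a'u}\cdot eF(\alpha u)\cdot e\theta_u
    &&\text{by \eqref{graph} for $(\beta,\varepsilon)$}\\
  &=F((\beta*\alpha)u)\cdot\eta_{au}\cdot e\theta_u
    &&\text{by naturality of $\eta$.}
\end{align*}
The remaining axioms hold componentwise, and the projections are strict
2-functors
\[
  B\xleftarrow{\ \pi_B\ }E\xrightarrow{\ \pi_D\ }D.
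\]

We claim that $\pi_B$ is a biequivalence. It is the identity on objects. It is
fully faithful on hom-categories by lemma~\ref{cancel}, applied to
$(\theta'_u)^{-1}\cdot F(\alpha u)\cdot\theta_u$. To see that it is surjective
on 1-arrows, take $a$ in $B$ and $w\in W$ with $aw\in K$. Choose $\bar w$ in $B$
with $w\bar w\cong1$. As $Fw$ is an equivalence, we can also choose $d$ with
$d\,Fw\cong F(aw)$. For small $u$ let $\theta_u$ be the composite
\[
  d\,Fu\;\cong\;d\,F(w\bar wu)\;\cong\;d\,Fw\,F(\bar wu)\;\cong\;
  F(aw)\,F(\bar wu)\;\cong\;F(aw\bar wu)\;\cong\;F(au).
\]
Each step comes from a family in \eqref{basic} by whiskering, substitution and
inversion. So $\theta$ is coherent, and the claim holds.

Finally, $F$ lifts to $\hat F\colon K\to E$, with
$\hat Ff=(f,Ff,c_{f,-})$ and $\hat F\alpha=(\alpha,F\alpha)$. The constraints of
$\hat F$ are the pairs formed by an identity and the corresponding constraint of
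$F$. For these three kinds of pair, condition \eqref{graph} is respectively the
naturality of $c$, the associativity axiom and the left unit axiom of $F$. The
axioms for $\hat F$ hold componentwise. Now $\pi_B\hat F$ is the inclusion of
$K$, and $\pi_D\hat F=F$. So if $Q$ is a pseudoinverse of $\pi_B$, then
$\pi_DQ$ restricts to $\pi_DQ\pi_B\hat F\simeq F$.
\end{proof}

It remains to extend transformations and modifications.

\begin{proposition}\label{transformations}
For weak 2-functors $G,H\colon B\to D$, restriction is an isomorphism from the
category of transformations $G\To H$ to that of transformations
$G|_K\To H|_K$.
\end{proposition}

\begin{proof}
Let $\sigma\colon G|_K\To H|_K$ have components $\sigma_X\colon GX\to HX$. By a
\emph{square} over $a\colon X\to Y$ we mean an invertible 2-arrow
$s\colon Ha\,\sigma_X\To\sigma_Y\,Ga$. Pasting it with a square $t$ over
$b\colon Y\to Z$ gives a square over $ba$,
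\[
  t\star s=\sigma_Z\,c^G_{b,a}\cdot t\,Ga\cdot Hb\,s\cdot(c^H_{b,a}\,\sigma_X)^{-1},
\]
and $\star$ is associative. Say that $\alpha\colon a\To a'$ \emph{carries} $s$
to $s'$ if $\sigma_Y\,G\alpha\cdot s=s'\cdot H\alpha\,\sigma_X$. In that case
$b\alpha$ carries $t\star s$ to $t\star s'$. An invertible $\alpha$ carries $s$
to exactly one square.

To extend $\sigma$ we need squares $\sigma_a$ such that
$\sigma_{ba}=\sigma_b\star\sigma_a$ and each $\alpha\colon a\To a'$ carries
$\sigma_a$ to $\sigma_{a'}$. The unit axiom involves only $K$. For $w\in W$ the
1-arrow $Gw$ is an equivalence, and the formula for $\star$ gives two
cancellation rules.
\begin{enumerate}
\item[(i)] The map $t\mapsto t\star\sigma_w$ is a bijection from squares over
$a$ to squares over $aw$.
\item[(ii)] If $\alpha w$ carries $t\star\sigma_w$ to $t'\star\sigma_w$, then
$\alpha$ carries $t$ to $t'$.
\end{enumerate}
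In (ii), once the constraints and $\sigma_w$ are cancelled, the hypothesis is
the conclusion whiskered by $Gw$.

Given $a$, take $w\in W$ with $aw\in K$, and define $\sigma_a$ by
$\sigma_a\star\sigma_w=\sigma_{aw}$. This is forced, and gives the original
square when $a\in K$. Pasting with $\sigma_k$ shows that
$\sigma_a\star\sigma_{wk}=\sigma_{awk}$ for $k\in K$. If $\phi\colon wk\To u$ is
invertible, then $a\phi$ carries this square both to $\sigma_a\star\sigma_u$ and
to $\sigma_{au}$. So by lemma~\ref{small}(c),
\[
  \sigma_a\star\sigma_u=\sigma_{au}\qquad\text{for small }u.
\]
Hence for small $u$ we have
\[
  \sigma_b\star\sigma_a\star\sigma_u=\sigma_b\star\sigma_{au}=\sigma_{bau}
  =\sigma_{ba}\star\sigma_u,
\]
and $\alpha u$, being in $K$, carries $\sigma_a\star\sigma_u$ to
$\sigma_{a'}\star\sigma_u$. By lemma~\ref{small}(b) we may take $u\in W$, and
then (i) and (ii) give the two axioms. Thus $\sigma$ extends uniquely.

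Now let $\sigma,\tau\colon G\To H$, and let $m$ be a modification between their
restrictions. We must show $m_Y\,Ga\cdot\sigma_a=\tau_a\cdot Ha\,m_X$ for every
$a$. Take $w\in W$ with $aw\in K$. The equation holds at $w$ and at $aw$.
Substituting the first into the second and cancelling the constraints gives
\[
  (m_Y\,Ga\cdot\sigma_a)\,Gw\cdot Ha\,\sigma_w
  =(\tau_a\cdot Ha\,m_X)\,Gw\cdot Ha\,\sigma_w.
\]
Since $\sigma_w$ is invertible and $Gw$ is an equivalence, the equation holds at
$a$.
\end{proof}

By propositions~\ref{functors} and~\ref{transformations}, the restriction
$\Hom(B,D)\to\Hom_W(K,D)$ is surjective on objects up to equivalence and is an
isomorphism on hom-categories. This proves theorem~\ref{criterion}.\qed

\section{Anafunctors give the localisation}\label{main}

We can now prove theorem~\ref{intro}.

\begin{theorem}\label{maintheorem}
Let $J$ be subcanonical and let $C\into\Cat(S)$ admit base change along covers.
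Then $\iota\colon C\to C_\ana(J)$ is a localisation at $W_J$. Consequently
$C_\ana(J)\simeq C[W_J^{-1}]$ under $C$, for any localisation $C[W_J^{-1}]$.
\end{theorem}

\begin{proof}
Condition L1 of theorem~\ref{criterion} is part of
proposition~\ref{bicategory}. Lemma~\ref{facts} says that $\iota$ is
$W_J$-inverting and gives L2, as $j_U\in W_J$. The last statement is the
uniqueness of an object with a universal property.
\end{proof}

\begin{remark}
This proof uses only the hom-categories of $C_\ana(J)$, the composition of its
1-arrows, and the fact that $\iota$ is a 2-functor. At identity arrows, the
first two formulas in \eqref{composites} give the identities and vertical
composites of \cite{Bartels,Roberts12}. So the proof applies verbatim to the
bicategory as presented there, without any comparison of formulas for horizontal
composites.
\end{remark}

The two companion theorems of \cite{Roberts12} are short, and the arguments below
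are essentially the original ones. The site satisfies \emph{WISC} if each object
has a set of covers such that any cover of it is refined by one in the set.

\begin{theorem}
In the situation of theorem~\ref{maintheorem}, suppose that $S$ is locally small
and satisfies WISC. Then the hom-categories of any localisation $C[W_J^{-1}]$
are essentially small.
\end{theorem}

\begin{proof}
It is enough to treat $C_\ana(J)$. The anafunctors from $X$ to $Y$ with a given
cover form a set, as do the transformations between two of them. A refinement
$r\colon U'\to U$ over $X_0$ induces a functor $r\colon X[U']\to X[U]$, and the
components $f_{u,ru'}(1)$ give an isomorphism $(U,f)\cong(U',fr)$. So a set of
covers accounts for all anafunctors up to isomorphism.
\end{proof}

The last result was not needed above, and does not require subcanonicity.

\begin{theorem}
Let $J$ be any singleton pretopology and let $C$ admit base change along covers.
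Then $W_J$ admits a right calculus of fractions in the sense of \cite{Pronk}.
That is:
\begin{enumerate}
\item[\rm (1)] $W_J$ contains the equivalences and is closed under isomorphism
and composition.
\item[\rm (2)] If $w\in W_J$ and $f$ have the same target, then $wg\cong fv$ for
some $g$ and some $v\in W_J$.
\item[\rm (3)] If $w\in W_J$ and $\alpha\colon wf\To wg$, there are $v\in W_J$
and $\beta\colon fv\To gv$ with $w\beta=\alpha v$, and $\beta$ is invertible if
$\alpha$ is. For a second such pair $(v',\beta')$ there is an isomorphism
$\epsilon\colon vu\To v'u'$ between elements of $W_J$ with
$g\epsilon\cdot\beta u=\beta'u'\cdot f\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $ws\cong j_U$, then \eqref{square} gives $w(sq)\cong fj_V$, which proves (2).
In (1) only closure under composition needs comment. Let $w,w'\in W_J$ be
composable, with $w's'\cong j_U$. We have just seen that $wg\cong s'j_V$ for
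some $g$ and $V$. Then $w'wg\cong j_Uj_V$, and this is a base change along the
composite cover, so $w'w\in W_J$.

For (3), write $\alpha=w\alpha'$, using that $w$ is fully faithful. The pairs in
question are exactly the $(v,\alpha'v)$ with $v\in W_J$. Given two of them, (2)
supplies $\epsilon\colon vu\cong v'u'$ with $u'\in W_J$, and both sides are in
$W_J$ by (1). The required equation is the interchange law for $\alpha'$ and
$\epsilon$.
\end{proof}

\section{Examples}\label{examples}

Since our hypotheses are those of \cite{Roberts12}, every application in section
8 of that article is covered. We recall the basic one.

\begin{example}
Let $\mathcal M$ be a singleton pretopology containing the subcanonical
pretopology $J$. Let $C$ consist of the internal categories, or the internal
groupoids, whose source and target maps lie in $\mathcal M$. The object
$U\times_{X_0}X_1\times_{X_0}U$ exists for each cover $U\to X_0$, and its
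projections to $U$ are composites of pullbacks of arrows in $\mathcal M$. So $C$
admits base change and theorem~\ref{maintheorem} applies. With manifolds and
surjective submersions, this gives the localisation of Lie groupoids at the weak
equivalences.
\end{example}

Theorem~\ref{criterion} makes no mention of internal categories, and applies
more widely.

\begin{example}
In \cite{Roberts21}, a bicategory of formal anafunctors is built from any
2-category with a strict singleton pretopology whose covers are fully faithful
and co-fully faithful. The inclusion of the original 2-category is the identity
on objects, and is shown there to satisfy the hypotheses of Pronk's comparison
theorem. It therefore satisfies those of theorem~\ref{criterion}, which gives
the direct proof of the universal property anticipated in that article.
\end{example}

\end{document}
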